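\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hF}{\widehat{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mon}{\operatorname{mon}}

\title{Optimal Pseudo-Independent Sunflowers and\\ Strongly Exponential Radical Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
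Cavalar, Fabris, Mukhopadhyay, Srinivasan and Yehudayoff recently proved a robust sunflower lemma for pseudo-independent distributions, which look locally like mixtures of product distributions with nearly equal biases. They used it to find an explicit polynomial in $\mathsf{VP}$ whose powers need monotone circuits of size $\exp(n^{\Omega(1)})$. We strengthen both theorems.

First, $O(q^{-1}\log(w/\delta))^w$ terms of width $w$ force a sunflower with error $\delta$ for all $(t,\eps)$-pseudo-independent distributions of bias $q$, where $t=O(w+\log(1/\delta))$ and $\eps=\Omega(1/w)$. Such a bound was previously known only for $\eps=0$. For $q=1/2$ and $\delta\le 2^{-w}$ we show that all three parameters are optimal up to the constants. The lemma follows from a comparison theorem for \emph{every} monotone DNF of width $w$: its rejection probability under such a distribution is at most the larger of $\delta$ and its rejection probability under independent bits of bias $q/800$.

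Second, we show that an explicit $n$-variate polynomial with a depth-three circuit of size $O(n^3)$ has no power computable by a monotone circuit of size $2^{o(n)}$. This is the largest possible gap, and the proof uses no Boolean lower bound. It answers a question of the same authors.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and Results}

Robust sunflowers were introduced by Rossman~\cite{Ros14} as a probabilistic version of the sunflowers of Erd\H{o}s and Rado~\cite{ER60}. For a monotone DNF $\cF$, let $\cF_\Delta$ be the result of setting to $1$ its \emph{core}, the variables common to all of its terms. We call $\cF$ a \emph{$(\cD,\delta)$-sunflower} if it has at least two distinct terms and $\Pr_{x\sim\cD}[\cF_\Delta(x)=0]<\delta$. Write $\mu_q$ for the distribution of independent bits, each equal to $1$ with probability $q$. Logarithms are in base two.

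Any $O(q^{-1}\log(w/\delta))^w$ terms of width $w$ include a $(\mu_q,\delta)$-sunflower~\cite{ALWZ21,Rao20,BCW21}. Recent monotone lower bounds for easy functions require similar statements for distributions of much smaller entropy~\cite{CGRSS25,CFMSY25,CFMSY26}.

\paragraph{Sunflowers for pseudo-independent distributions.}
Following~\cite{CFMSY26}, a distribution $\cD$ on $\{0,1\}^n$ is \emph{$(t,\eps)$-pseudo-independent with marginal probability $q$} if its marginal on any set of at most $t$ coordinates is a mixture of product distributions, all of whose biases lie in $[(1-\eps)q,(1+\eps)q]$. The case $\eps=0$ is $t$-wise independence. Positive $\eps$ is needed for the distributions that~\cite{CFMSY26} obtain from real matrices. The table lists the known bounds, with absolute constants suppressed.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lccc}
\hline
 & number of terms & $t$ & $\eps$\\
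\hline
\cite{CFMSY25}, using \cite{Baz09,Tal17} & $(q^{-1}\log(w/\delta))^w$ & $w^2+w\log(1/\delta)$ & $0$\\
\cite{CFMSY26} & $(q^{-1}w\log(1/\delta))^w$ & $w\log(1/\delta)$ & $1/w$\\
\cite{She26} & $(q^{-1}\log(w/\delta))^w$ & $w+\log(1/\delta)$ & $0$\\
Theorem~\ref{thm:sunflower} & $(q^{-1}\log(w/\delta))^w$ & $w+\log(1/\delta)$ & $1/w$\\
\hline
\end{tabular}
\end{center}

The third row, due to Sheshadri, gives the bound conjectured in~\cite{CFMSY26} for exact $t$-wise independence. That work also derives a square-root exponent for monotone Boolean circuits. We reach the best entry of every column at once.

\begin{theorem}\label{thm:sunflower}
There is an absolute constant $K$ with the following property. Let $w\ge1$, $0<q<1$, $0<\delta\le1/2$ and $t\ge 9w+2\log(1/\delta)+18$. Every monotone DNF with at least $(Kq^{-1}\log(w/\delta))^w$ distinct terms of width exactly $w$ has a sub-DNF that is a $(\cD,\delta)$-sunflower simultaneously for all $(t,\frac1{300w})$-pseudo-independent distributions $\cD$ with marginal probability $q$.
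\end{theorem}

The lemmas of~\cite{CFMSY26,She26} analyse spread DNFs. We deduce Theorem~\ref{thm:sunflower} from a statement that needs no spreadness and asks less of the distribution.

\begin{definition}
A distribution $\cD$ on $\{0,1\}^n$ is \emph{$(t,\eps,q)$-decorrelated} if
\[
\Big|\E_{x\sim\cD}\prod_{i\in T}\Big(\frac{x_i}{q}-1\Big)\Big|\le\eps^{|T|}\qquad\text{for all }T\subseteq[n]\text{ with }|T|\le t.
\]
\end{definition}

A $(t,\eps)$-pseudo-independent distribution with marginal probability $q$ is $(t,\eps,q)$-decorrelated, because the inequality holds for each product distribution in the mixture.

\begin{theorem}[Comparison theorem]\label{thm:compare}
Let $w\ge1$, $0<q,\delta<1$ and $t\ge 9w+2\log(1/\delta)+16$. If $\cD$ is $(t,\frac1{300w},q)$-decorrelated, then every monotone DNF $\cF$ of width at most $w$ satisfies
\[
\Pr_{x\sim\cD}[\cF(x)=0]\ \le\ \max\Big\{\delta,\ \Pr_{x\sim\mu_{q/800}}[\cF(x)=0]\Big\}.
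\]
\end{theorem}

Thus any upper bound on the threshold of a monotone property with witnesses of size $w$ carries over to $O(w)$-wise independent inputs, at the cost of a constant factor in the bias.

The size bound in Theorem~\ref{thm:sunflower} is the one known for $\mu_q$. Its base is optimal up to a constant when $q\le 1/2$ and $\delta\le1/w$ (see Section~\ref{sec:sharp}). The next result limits the other two parameters.

\begin{proposition}\label{prop:sharp}
Let $q=1/2$, $0<\delta,\eps<1$, and let $w,t,r\ge1$ be integers. In each case below there are a distribution $\cD$ with marginal probability $q$ and a monotone DNF, with terms of width $w$, that contains no $(\cD,\delta)$-sunflower.
\begin{enumerate}
\item If $t<w$: $\cD$ is $t$-wise independent and the DNF is arbitrarily large.
\item If $2\binom{r}{\le t}\le1/\delta$: $\cD$ is $t$-wise independent and the DNF has $r^w$ terms.
\item If $t\le\frac12\sqrt{(1+\eps)^w-1}\,\ln(1/\delta)$: $\cD$ is $(t,\eps)$-pseudo-independent and the DNF is arbitrarily large.
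\end{enumerate}
\end{proposition}

Items 1 and 2 show that the size bound of Theorem~\ref{thm:sunflower} requires $t=\Omega(w+\log(1/\delta))$. Use item 1 when $\delta>2^{-w}$, and item 2 with $r=O(\log(1/\delta))$ otherwise. For $t=O(w+\log(1/\delta))$ and $\delta\le2^{-w}$, item 3 shows that $\eps=O(1/w)$ is necessary, however large the DNF is. This range of $\delta$ is the one used in the circuit lower bounds of~\cite{CFMSY25,CFMSY26}.

\paragraph{Monotone radical lower bounds.}
A monotone arithmetic circuit has $+$ and $\times$ gates of fan-in two, and its inputs are variables and nonnegative reals. Subtraction is known to give exponential savings~\cite{Val80}. One may ask whether the savings survive when the monotone circuit is allowed to output any power $P^k$ in place of $P$, that is, when we pass to the \emph{radical} of the monotone class.

Building on an observation of Hrube\v{s} and Yehudayoff~\cite{HY21}, the paper~\cite{CFMSY25} proved a quasipolynomial separation of this kind. In~\cite{CFMSY26} it was raised to $\exp(n^{\Omega(1)})$ for an explicit polynomial in $\mathsf{VP}$, and a quasipolynomial separation was obtained for constant depth. Both papers pass through monotone Boolean circuits. The second asks for a method that avoids them, and whether a depth-three polynomial can have radical complexity $2^{\Omega(n)}$. We answer both questions.

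\begin{theorem}\label{thm:radical}
There are an absolute constant $c>0$ and, for all large $n$, a multilinear polynomial $P_n$ in $2n$ variables with nonnegative coefficients such that:
\begin{enumerate}
\item $P_n$ has a depth-three circuit of size $O(n^3)$, constructible in deterministic polynomial time.
\item For every $k\ge1$, every monotone circuit computing $P_n^k$ has size at least $2^{cn}$.
\end{enumerate}
\end{theorem}

Neither item can be improved qualitatively. Every monotone multilinear polynomial in $2n$ variables has a monotone circuit of size $2^{O(n)}$, and a small depth-two circuit for it yields a small monotone circuit.

The polynomial $P_n$ is taken from~\cite{CFMSY25}, where the case $k=1$ is proved. The closest precedent for a non-Boolean approach is the work of Hertrich and Stargalla~\cite{HS26} on tropical circuits with scalar multiplication gates. Lower bounds in their model apply to all powers at once. To our knowledge they obtain exponential bounds for arborescences and bipartite matchings. We know of no earlier exponential bound for the powers of a constant-depth polynomial. We cite~\cite{She26,HS26} for comparison only, and no proof below depends on them.

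\subsection{Challenges and Proof Ideas}

\paragraph{A low-degree certificate.}
We construct a polynomial of degree $O(w+\log(1/\delta))$ that equals $1$ wherever $\cF$ rejects and is usually small under $\cD$. As in the proofs of Bazzi's theorem~\cite{Baz09,Raz09}, we split $\cF$ according to its first satisfied term and approximate each piece. We expand the pieces at a bias $p$ smaller than $q$ and evaluate them at bias $q$. This damps level $d$ by $2^{-\Omega(d)}$, much as noise does in~\cite{HLV18}.

Adding up the errors would normally cost a factor equal to the number of terms. Monotonicity reduces this factor to $2^{O(w)}$, since the square root of the probability of a decreasing event is at most its probability at half the bias. This step is close in spirit to the decision list compression of Lovett, Wu and Zhang~\cite{LWZ20}.

\paragraph{Doing without orthogonality.}
When $\eps=0$, Parseval's identity bounds each level. When $\eps>0$ there are off-diagonal terms, and they are the main difficulty. The second moment of a level is a combination of derivatives at $\lambda=0$ of certain polynomials $\Phi_b(\lambda)$. We can bound these polynomials on a real interval, which by itself gives no useful bound on their derivatives.

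The way out is to view the second moment as the constant term of a polynomial in $\lambda$ with nonnegative coefficients. It is then at most any average of that polynomial over the interval, and a suitable average turns the derivatives into finite differences.

\paragraph{Cutting a circuit for a power.}
In a circuit for $P^k$, the two inputs of a product gate may share all their variables, so the usual decomposition into rectangles is unavailable. We can still find gates that involve only a balanced subset of the coordinates. Exchanging two computations at such a gate produces a monomial of $P^k$, which must factor into $k$ monomials of $P$. In the unique-disjointness configuration used in~\cite{CFMSY25}, we show that one of these factors is forbidden, whatever $k$ is. A lemma of Kaibel and Weltge~\cite{KW15} then finishes the count.

\subsection{Conclusions and Open Problems}

For $\delta$ much larger than $2^{-w}$ we have not determined the best $\eps$. Proposition~\ref{prop:sharp} gives only $\eps=O(\log(2w)/w)$ when $t=O(w+\log(1/\delta))$.

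\begin{question}
Does the conclusion of Theorem~\ref{thm:sunflower} hold for all $\eps\le 1/2$ with $t=2^{O(\eps w)}\cdot O(w+\log(1/\delta))$?
\end{question}

Theorem~\ref{thm:radical} is purely arithmetic. Unlike the argument of~\cite{CFMSY26}, it gives no lower bound for the associated Boolean function. It also leaves open the problem, raised in~\cite{HY21}, of proving lower bounds for all monotone multiples of an explicit polynomial.

\subsection{Organization of the Paper}

Section~\ref{sec:sunflower} contains the proofs of Theorems~\ref{thm:compare} and~\ref{thm:sunflower}. Theorem~\ref{thm:radical} is proved in Section~\ref{sec:radical} and Proposition~\ref{prop:sharp} in Section~\ref{sec:sharp}. The three sections can be read independently.

\section{Robust Sunflower Bounds via Truncated Expansions}\label{sec:sunflower}

Throughout this section we fix $w$ and $q$ and put
\[
p=\frac q{200},\qquad \eta=\frac1{3w},\qquad \eps=\frac{\eta}{100}=\frac1{300w}.
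\]
We identify points of $\{0,1\}^n$ and terms with subsets of $[n]$. For a measure $\nu$ we write $\nu(h)=\int h\,d\nu$. A \emph{rejection function} is a function $F=1-\cF$, where $\cF$ is a monotone DNF of width at most $w$. The two constant functions are included. Define
\[
x_A=\prod_{i\in A}x_i,\qquad \chi_A(x)=\prod_{i\in A}\Big(\frac{x_i}p-1\Big),\qquad z_A(x)=\prod_{i\in A}\Big(\frac{x_i}q-1\Big).
\]

\begin{definition}
For $F:\{0,1\}^n\to\mathbb R$, let $\hF(A)$ be the coefficients in the expansion $F=\sum_A\hF(A)\chi_A$. The \emph{damped level $d$} of $F$ is the function
\[
F^{[d]}=\sum_{|A|=d}\hF(A)\,z_A .
\]
\end{definition}

Let $\partial_iF(x)=F(x\cup\{i\})-F(x\setminus\{i\})$, and let $\partial_A$ be the composition of the $\partial_i$ for $i\in A$. The function $\partial_AF$ does not depend on the coordinates in $A$, and
\begin{equation}\label{eq:deriv}
p^{|A|}\,\partial_AF=\sum_{U\cap A=\emptyset}\hF(A\cup U)\,\chi_U .
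\end{equation}

\subsection{Proof Idea}

The argument has three steps.
\begin{enumerate}
\item We bound the weighted sum of the derivatives of a rejection function at each point (Lemma~\ref{lem:pointwise}).
\item We deduce that damped levels decay geometrically under any decorrelated measure (Lemma~\ref{lem:level}).
\item We build the certificate, which proves the theorem up to a factor $4$ (Lemma~\ref{lem:weak}). Taking disjoint copies of the DNF removes this factor.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:compare}}

We begin with a standard fact.

\begin{lemma}\label{lem:sqrt}
Every rejection function $F$ satisfies $\mu_s(F)\le\mu_{s/2}(F)^2$ for $0<s<1$.
\end{lemma}

\begin{proof}
Let $x,x'\sim\mu_{s/2}$ be independent. Their union has independent bits of bias at most $s$. Since $F$ is Boolean and decreasing, $\mu_s(F)\le\E F(x\cup x')\le\E[F(x)F(x')]$.
\end{proof}

The next lemma is a pointwise relative of Mansour's bound on the Fourier $\ell_1$-norm of DNFs~\cite{Man95}.

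\begin{lemma}[Derivatives at a point]\label{lem:pointwise}
For a rejection function $F$, let $L(x)=\sum_{A\subseteq x}\eta^{|A|}|\partial_AF(x)|$. Then $L(x)\le1$ for every $x$, and $\mu_p(L)\le\mu_{p/2}(F)$.
\end{lemma}

\begin{proof}
For a multilinear polynomial $f=\sum_Ac_As_A$ put $\|f\|=\sum_A\eta^{|A|}|c_A|$. We claim that every monotone CNF $f$ of width at most $w$ satisfies $\|f\|\le\E f$, where the expectation is over a uniform input.

We use induction on the number of variables. The claim is clear for constant $f$. Otherwise take a clause, say $s_1\vee\dots\vee s_\ell$ with $1\le\ell\le w$. Let $f_j$ be $f$ restricted by $s_1=\dots=s_{j-1}=0$ and $s_j=1$. Then
\[
f=\sum_{j=1}^{\ell}(1-s_1)\cdots(1-s_{j-1})\,s_j\,f_j .
\]
By induction and monotonicity, $\|f_j\|\le\E f_j\le\E[f\mid s_j=1]\le2\,\E f$. Therefore
\[
\|f\|\le2\,\E f\sum_{j=1}^\ell\eta(1+\eta)^{j-1}\le2\big((1+\eta)^w-1\big)\E f\le 2(e^{1/3}-1)\,\E f\le\E f .
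\]

Now fix $x$ and set $f(s)=F(x\setminus s)$ for $s\subseteq x$. This is a monotone CNF, with one clause for each term contained in $x$. Its coefficient of $s_A$ is $(-1)^{|A|}\partial_AF(x)$. Hence $L(x)=\|f\|\le\E_sF(x\setminus s)\le 1$. Finally, if $x\sim\mu_p$ and $s$ is a uniform subset of $x$, then $x\setminus s\sim\mu_{p/2}$.
\end{proof}

\begin{lemma}[Decay of damped levels]\label{lem:level}
Let $d\ge0$, and let $\nu$ be a nonnegative measure on $\{0,1\}^n$ with $|\nu(z_T)|\le M\eps^{|T|}$ for all $|T|\le2d$. Then every rejection function $F$ satisfies
\[
\nu\big((F^{[d]})^2\big)\le M\,9^{-d}\,\mu_{p/2}(F).
\]
\end{lemma}

\begin{proof}
For $d=0$ we have $F^{[0]}=\mu_p(F)\le\mu_{p/2}(F)\le1$ and $\nu(1)\le M$, so the bound holds. Let $d\ge1$ and define
\[
H(\lambda)=\sum_{C\subseteq[n]}\lambda^{|C|}\int\Big(\sum_{|A|=d,\ A\cap C=\emptyset}\hF(A\cup C)\,z_A\Big)^2d\nu .
\]
The coefficients of $H$ are nonnegative, and $H(0)$ is the quantity to be bounded.

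\medskip\noindent\emph{Expanding the squares.}
We have $z_i^2=\sigma+\tau z_i$, where $\sigma=(1-q)/q$ and $\tau=(1-2q)/q$. Both numbers have absolute value at most $1/q$. For sets $A,A'$ put $B=A\setminus A'$ and $B'=A'\setminus A$. Then
\[
z_Az_{A'}=\sum_{I\sqcup J=A\cap A'}\sigma^{|J|}\tau^{|I|}z_{B\cup B'\cup I}.
\]
Substitute this into $H$ and group the terms by $j=|J|$ and $U=J\cup C$. Each $U$ arises from $\binom{|U|}j$ pairs $(J,C)$, and $\binom{|U|}j\lambda^{|U|-j}$ is the $j$th derivative of $\lambda^{|U|}/j!$. Thus
\begin{equation}\label{eq:H}
H(\lambda)=\sum_{j=0}^d\frac{\sigma^j}{j!}\,\Phi_{d-j}^{(j)}(\lambda),
\end{equation}
where
\begin{align*}
\Phi_b(\lambda)&=\sum_{\substack{B,B',I\text{ pairwise disjoint}\\|B|=|B'|=b-|I|}}\tau^{|I|}\,\nu(z_{B\cup B'\cup I})\,\Gamma_{B,B',I}(\lambda),\\
\Gamma_{B,B',I}(\lambda)&=\sum_{U\cap(B\cup B'\cup I)=\emptyset}\lambda^{|U|}\,\hF(B\cup I\cup U)\,\hF(B'\cup I\cup U).
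\end{align*}

\medskip\noindent\emph{Bounding $\Phi_b$ on an interval.}
Let $\Lambda=1/(4p)$. We claim that
\begin{equation}\label{eq:Phi}
|\Phi_b(\lambda)|\le M\,25^{-b}\,\mu_{p/2}(F)\qquad\text{for }0\le b\le d\text{ and }0\le\lambda\le\Lambda .
\end{equation}
Put $\rho=\lambda p/(1-p)\le1/2$. Draw pairs $(x_i,x_i')$ independently for each $i$: with probability $\rho$ the two bits are one common bit of bias $p$, and otherwise they are independent bits of bias $p$. Then $\E[\chi_U(x)\chi_{U'}(x')]$ equals $\lambda^{|U|}$ if $U=U'$, and $0$ otherwise. By~\eqref{eq:deriv},
\[
|\Gamma_{B,B',I}(\lambda)|\le p^{|B|+|B'|+2|I|}\,\E h,\qquad\text{where }h=|\partial_{B\cup I}F(x)|\cdot|\partial_{B'\cup I}F(x')| .
\]
The value of $h$ is determined by the bits of $x$ outside $B\cup I$ and the bits of $x'$ outside $B'\cup I$. Condition on these bits. The bits $x_i$ for $i\in B\cup I$ and $x'_i$ for $i\in B'$ are then independent. Those indexed by $I$ have bias $p$, and the others have bias at least $(1-\rho)p\ge p/2$. Hence
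\[
p^{|B|+|B'|+|I|}\,\E h\le2^{|B|+|B'|}\,\E\big[\one_{B\cup I\subseteq x}\,\one_{B'\subseteq x'}\,h\big].
\]
Since $p|\tau|\le1$ and $|B\cup B'\cup I|\le2d$, we obtain
\[
|\Phi_b(\lambda)|\le M\sum_{B,B',I}\eps^{|I|}(2\eps)^{|B|+|B'|}\,\E\big[\one_{B\cup I\subseteq x}\,\one_{B'\subseteq x'}\,h\big].
\]
We sum over $B'$ first. Expanding $\partial_I$ into its $2^{|I|}$ terms, and using $2\eps\le\eta$ and Lemma~\ref{lem:pointwise},
\[
\sum_{B'\subseteq x'\setminus I}(2\eps)^{|B'|}\,|\partial_{B'\cup I}F(x')|\le\sum_{I'\subseteq I}L\big((x'\setminus I)\cup I'\big)\le2^{|I|}.
\]
The remaining pair $(B,I)$ now has weight $(2\eps)^b$, and each set of size $b$ splits as $B\sqcup I$ in $2^b$ ways. Therefore
\[
|\Phi_b(\lambda)|\le M(4\eps)^b\,\E\sum_{A\subseteq x,\ |A|=b}|\partial_AF(x)|\le M(4\eps/\eta)^b\mu_p(L).
\]
As $4\eps/\eta=1/25$, Lemma~\ref{lem:pointwise} gives~\eqref{eq:Phi}.

\medskip\noindent\emph{Averaging.}
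Let $\beta=\Lambda/d$ and $\lambda=\beta(u_1+\dots+u_d)$, where the $u_i$ are independent and uniform in $[0,1]$. For any polynomial $\Phi$ and real $c$ we have $\E\,\Phi'(c+\beta u_i)=(\Phi(c+\beta)-\Phi(c))/\beta$. Applying this to $u_1,\dots,u_j$ in turn gives
\[
|\E\,\Phi^{(j)}(\lambda)|\le(2/\beta)^j\max_{[0,\Lambda]}|\Phi|\qquad(0\le j\le d).
\]
Also $2\sigma/\beta\le8dp/q=d/25$. Since $H$ is nondecreasing on $[0,\infty)$, equations~\eqref{eq:H} and~\eqref{eq:Phi} yield
\[
H(0)\le\E H(\lambda)\le M\mu_{p/2}(F)\sum_{j=0}^d\frac{(d/25)^j}{j!}\,25^{-(d-j)}\le M\mu_{p/2}(F)\Big(\frac e{25}\Big)^d .
\]
The lemma follows because $e/25<1/9$.
\end{proof}

\begin{lemma}[The certificate]\label{lem:weak}
Let $0<\delta<1$ and $t\ge9w+2\lceil\log(1/\delta)\rceil$. If $\cD$ is $(t,\eps,q)$-decorrelated, then every rejection function $F$ satisfies $\cD(F)\le4\mu_{p/2}(F)+\delta$.
\end{lemma}

\begin{proof}
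Let $k=4w+\lceil\log(1/\delta)\rceil$, so that $t\ge2k+w$. Let $S_1,\dots,S_N$ be the terms of the DNF $1-F$, and put
\[
G_i=1-\bigvee_{j<i}x_{S_j\setminus S_i}.
\]
This is a rejection function of the variables outside $S_i$. The product $x_{S_i}G_i$ indicates that $S_i$ is the first satisfied term. Hence $F=1-\sum_ix_{S_i}G_i$. Taking expectations under $\mu_{p/4}$ shows that
\begin{equation}\label{eq:weights}
\sum_ip^{|S_i|}\mu_{p/4}(G_i)\le4^w\sum_i(p/4)^{|S_i|}\mu_{p/4}(G_i)\le4^w .
\end{equation}

Let $X=\sum_{d\le k}F^{[d]}$. Since $x_S=p^{|S|}\sum_{A\subseteq S}\chi_A$ and $G_i$ does not depend on the variables of $S_i$,
\[
X=1-\sum_ip^{|S_i|}\sum_{A\subseteq S_i}z_A\sum_{d\le k-|A|}G_i^{[d]} .
\]
Define the correction
\[
R=\sum_ip^{|S_i|}\sum_{A\subseteq S_i}z_A\sum_{k-|A|<d\le k}G_i^{[d]} .
\]
Using $\sum_{A\subseteq S}z_A=q^{-|S|}x_S$, we get
\[
X-R=1-\sum_i(p/q)^{|S_i|}\,x_{S_i}\sum_{d\le k}G_i^{[d]} .
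\]
So $X-R=1$ at every point where no term is satisfied, and therefore
\begin{equation}\label{eq:split}
\cD(F)\le\Pr_\cD[X\ge3/4]+\Pr_\cD[|R|\ge1/4].
\end{equation}

By Lemma~\ref{lem:level} with $M=1$ and the triangle inequality, $\|X\|_{L^2(\cD)}\le\frac32\,\mu_{p/2}(F)^{1/2}$. Markov's inequality for $X^2$ bounds the first probability in~\eqref{eq:split} by $4\mu_{p/2}(F)$.

For the second, note that $1+|z_a|\le3+z_a$ because $z_a\ge-1$. Thus $\sum_{A\subseteq S_i}|z_A|\le\prod_{a\in S_i}(3+z_a)$. Let $\nu_i$ be the nonnegative measure with density $\prod_{a\in S_i}(3+z_a)$ with respect to $\cD$, projected to the coordinates outside $S_i$. For $T$ disjoint from $S_i$ with $|T|\le2k$, expanding the density gives
\[
|\nu_i(z_T)|\le(3+\eps)^{|S_i|}\eps^{|T|}\le4^w\eps^{|T|}.
\]
In particular $\nu_i$ has mass at most $4^w$. For $d\le k$, the Cauchy--Schwarz inequality and Lemmas~\ref{lem:level} and~\ref{lem:sqrt} give
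\[
\nu_i\big(|G_i^{[d]}|\big)\le4^w\,3^{-d}\,\mu_{p/2}(G_i)^{1/2}\le4^w\,3^{-d}\,\mu_{p/4}(G_i).
\]
Only levels $d>k-w$ occur in $R$. So by~\eqref{eq:weights},
\[
\E_\cD|R|\le\sum_ip^{|S_i|}\sum_{k-w<d\le k}\nu_i\big(|G_i^{[d]}|\big)\le16^w\sum_{d>k-w}3^{-d}=\tfrac12\,48^w\,3^{-k}.
\]
The second probability in~\eqref{eq:split} is thus at most
$2\,(48/81)^w\,3^{-\lceil\log(1/\delta)\rceil}\le2\cdot\frac{48}{81}\cdot\frac23\,\delta<\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Let $F=1-\cF$, $u=\cD(F)$ and $a=\mu_{p/2}(F)$. We may assume $u>\delta$. It suffices to show $u\le\sqrt a$, since $\sqrt a\le\mu_{p/4}(F)=\mu_{q/800}(F)$ by Lemma~\ref{lem:sqrt}.

The disjunction of $m$ copies of $\cF$ on disjoint variables has width at most $w$. The product of $m$ independent copies of $\cD$ is $(t,\eps,q)$-decorrelated. Since $t\ge9w+2\lceil\log(125/\delta)\rceil$, Lemma~\ref{lem:weak} gives
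\[
u^m\le4a^m+\delta/125\qquad\text{for every }m\ge1.
\]
If $u=1$, letting $m$ grow shows that $a=1$. Otherwise let $m\ge1$ be least such that $u^m\le1/5$. Then $u^m>\delta/25$: either $m=1$ and $u>\delta$, or both $u$ and $u^{m-1}$ exceed $1/5$. Hence $u^m\le4a^m+u^m/5$, which gives $a^m\ge u^m/5\ge u^{2m}$.
\end{proof}

\subsection{Sunflower Bounds for Pseudo-Independent Distributions}

A family of $\ell$-element sets is \emph{$r$-spread} if every nonempty set $T$ is contained in at most $r^{\ell-|T|}$ of its members. We use the following form of the spread lemma of~\cite{ALWZ21,Rao20}.

\begin{theorem}[{\cite[Theorem 3]{BCW21}}]\label{thm:bcw}
There is a constant $K_0\ge1$ such that the following holds for $\ell\ge2$, $0<s,\delta\le1/2$ and $r\ge K_0s^{-1}\log(\ell/\delta)$. If an $r$-spread family has at least $r^\ell$ sets, each of size $\ell$, then $x\sim\mu_s$ contains one of them with probability greater than $1-\delta$.
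\end{theorem}

The same holds for $\ell=1$, since then $(1-s)^r<\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:sunflower}]
Let $K=800K_0$, $s=q/800$ and $r=Kq^{-1}\log(w/\delta)>1$. Choose an inclusion-maximal set $T$ with $|T|<w$ that is contained in at least $r^{w-|T|}$ terms. Such a set exists, as $\emptyset$ qualifies. Let $\cF'$ consist of the terms containing $T$, and let $\cF'_T$ be obtained by deleting $T$ from each of them.

By maximality, $\cF'_T$ is $r$-spread. In particular no variable lies in all of its terms, so $\cF'$ has core $T$ and at least two terms. By Theorem~\ref{thm:bcw}, $\Pr_{\mu_s}[\cF'_T=0]<\delta$. Theorem~\ref{thm:compare}, applied with $\delta/2$, now gives $\Pr_\cD[\cF'_T=0]<\delta$ for every admissible $\cD$. The choice of $\cF'$ did not depend on $\cD$.
\end{proof}

\section{Optimal Separations for the Radical of Monotone Circuits}\label{sec:radical}

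Let $G$ be a graph on $[n]$, with $n\ge2$. For $a\in\{0,1\}^n$, let $e(a)$ be the number of edges with both ends in $a$, and let $y^a=\prod_{i=1}^ny_{i,a_i}$. The polynomial of~\cite{CFMSY25} is
\[
P_G=\sum_{a\in\{0,1\}^n}(e(a)-1)^2\,y^a .
\]
Its monomials are the $y^a$ with $e(a)\ne1$. Let $\cI=\{a:e(a)=0\}$ be the family of independent sets of $G$.

\begin{theorem}\label{thm:graph}
Suppose that $G$ has maximum degree at most $d$, and that at least $\kappa n>0$ edges leave every vertex set $V$ with $n/3<|V|\le2n/3$. For every $k\ge1$, a monotone circuit whose output has the same monomials as $P_G^k$ has at least
\[
\big(1-4^{-d}/3\big)^{-\kappa n/(2d^3)}
\]
gates.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:radical}]
For all large $n$, such a graph with $d$ and $\kappa$ absolute constants can be constructed in deterministic polynomial time: take an explicit constant-degree expander~\cite{Alo21}. Put $P_n=P_G$. The lower bound is Theorem~\ref{thm:graph}.

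For the upper bound, which is due to~\cite{CFMSY25}, expand $(e(a)-1)^2$ into $O(n^2)$ monomials $\prod_{i\in S}a_i$. Each one contributes a multiple of $\prod_{i\in S}y_{i,1}\prod_{i\notin S}(y_{i,0}+y_{i,1})$.
\end{proof}

\subsection{A Decomposition for Powers}

Fix a circuit as in Theorem~\ref{thm:graph}. Let $\mon(g)$ be the set of monomials of the polynomial computed at gate $g$.

\begin{lemma}\label{lem:decomp}
The family $\cI$ can be partitioned into parts indexed by distinct gates, so that each part $\cI_g$ has the following property. There is a vector $D\in\{0,\dots,k\}^n$, whose support $V$ satisfies $n/3<|V|\le2n/3$, such that for all $a,a'\in\cI_g$,
\begin{equation}\label{eq:hybrid}
\prod_{i=1}^ny_{i,a_i}^{\,k-D(i)}\;y_{i,a'_i}^{\,D(i)}\quad\text{is a monomial of }P_G^k .
\end{equation}
\end{lemma}

\begin{proof}
Call a monomial $M$ a \emph{context} of $g$ if $Mm$ is a monomial of $P_G^k$ for every $m\in\mon(g)$. Every monomial of $P_G^k$ has degree exactly $k$ in each pair $\{y_{i,0},y_{i,1}\}$. So if $g$ is nonzero and has a context, all its monomials have the same degree $D_g(i)\le k$ in the $i$th pair. Let $V_g$ be the support of $D_g$.

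Given $a\in\cI$, we walk down from the output gate. We maintain a gate $g$, a context $M$ of $g$, and a monomial $m\in\mon(g)$ with $Mm=(y^a)^k$. At the start $M=1$ and $V_g=[n]$. The steps below preserve these conditions because a monotone circuit has no cancellations.
\begin{itemize}
\item At a sum gate, move to a child that has the monomial $m$, and keep $M$. The set $V_g$ does not change.
\item At a product gate with children $g_1,g_2$, write $m=m_1m_2$ with $m_j\in\mon(g_j)$. Then $Mm_2$ is a context of $g_1$, $Mm_1$ is a context of $g_2$, and $V_g=V_{g_1}\cup V_{g_2}$. Move to the child with the larger set.
\end{itemize}
Stop at the first gate $g$ with $|V_g|\le2n/3$, and place $a$ in $\cI_g$. The walk does stop, since input gates have $|V_g|\le1$. Each step at most halves $|V_g|$, so $|V_g|>n/3$ at the end.

At that point $m$ divides $(y^a)^k$. This forces $m=\prod_iy_{i,a_i}^{D_g(i)}$ and $M=\prod_iy_{i,a_i}^{k-D_g(i)}$. Multiplying the context obtained for $a$ by the monomial obtained for $a'$ gives~\eqref{eq:hybrid} with $D=D_g$.
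\end{proof}

\subsection{Each Part is Small}

We need a lemma of Kaibel and Weltge, whose short proof is recalled in Appendix~\ref{app:kw}.

\begin{lemma}[\cite{KW15}]\label{lem:kw}
Let $\cR$ be a set of pairs $(A,B)$ of disjoint subsets of a finite set $J$. If $|A'\cap B|\ne1$ for all $(A,B),(A',B')\in\cR$, then $|\cR|\le2^{|J|}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Fix a part $\cI_g$, with $D$ and $V$ as in Lemma~\ref{lem:decomp}. It suffices to show that
\[
|\cI_g|/|\cI|\le(1-4^{-d}/3)^{\kappa n/(2d^3)}.
\]

\medskip\noindent\emph{Separated edges.}
The \emph{neighbourhood} of an edge consists of its ends and their neighbours. It has at most $2d$ vertices, and it meets the neighbourhoods of at most $2d^3$ edges. We can therefore greedily choose $\ell\ge\kappa n/(2d^3)$ edges $u_jv_j$, with $u_j\in V$ and $v_j\notin V$, whose neighbourhoods $N_1,\dots,N_\ell$ are pairwise disjoint.

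For $a\in\cI$, let $J(a)$ be the set of $j$ such that $a$ vanishes on $N_j\setminus\{u_j,v_j\}$. Suppose that $b\in\{0,1\}^n$ agrees with $a$ outside $\{u_j,v_j:j\in J(a)\}$. Then
\begin{equation}\label{eq:edges}
e(b)=|\{j\in J(a):b_{u_j}=b_{v_j}=1\}| .
\end{equation}
Exactly $3^{|J(a)|}$ of these $b$ are independent, and each of them has $J(b)=J(a)$. Call them the \emph{class} of $a$. The classes partition $\cI$.

\medskip\noindent\emph{Counting inside a class.}
Fix a class and let $J$ be its index set. Encode each member $a$ by the disjoint sets $A=\{j\in J:a_{u_j}=1\}$ and $B=\{j\in J:a_{v_j}=1\}$. We claim that the members lying in $\cI_g$ satisfy the hypothesis of Lemma~\ref{lem:kw}.

Suppose instead that $a,a'\in\cI_g$ are in this class and that $A'\cap B=\{j\}$. The monomial in~\eqref{eq:hybrid} is a product of $k$ monomials of $P_G$. It contains the variable $y_{u_j,1}$, because $a'_{u_j}=1$ and $D(u_j)>0$. So one of the $k$ factors is $y^b$ with $b_{u_j}=1$ and $e(b)\ne1$.

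As $y^b$ divides~\eqref{eq:hybrid}, we have $b_i\in\{a_i,a_i'\}$ for all $i$, and $b_i=a_i$ for $i\notin V$. In particular~\eqref{eq:edges} applies to $b$, and for $i\in J$ we have $b_{v_i}=1$ exactly when $i\in B$. An index $i\in B\setminus\{j\}$ lies in neither $A$ nor $A'$, so $b_{u_i}=0$. Thus $u_jv_j$ is the only edge inside $b$, which contradicts $e(b)\ne1$.

By Lemma~\ref{lem:kw}, the part $\cI_g$ contains at most a $(2/3)^{|J|}$ fraction of the class. Hence, for $a$ uniform in $\cI$,
\[
|\cI_g|/|\cI|\le\E\big[(2/3)^{|J(a)|}\big].
\]

\medskip\noindent\emph{Most classes are large.}
Condition on the values of $a$ outside $N_j$. These determine whether $i\in J(a)$ for every $i\ne j$. There are at most $4^d$ completions on $N_j$, all equally likely, and the all-zero completion is one of them. So $j\in J(a)$ with conditional probability at least $4^{-d}$. Applying this to $j=1,\dots,\ell$ in turn gives $\E[(2/3)^{|J(a)|}]\le(1-4^{-d}/3)^\ell$.
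\end{proof}

\begin{remark}
The same bound holds for $\phi(P_G)$, where $\phi$ is any nonconstant real univariate polynomial. Take a monotone circuit for $\phi(P_G)$, and at each sum gate whose children have different degrees, discard the child of lower degree. The resulting circuit computes the top homogeneous part, which is a multiple of a power of $P_G$.
\end{remark}

\section{Construction of Sunflower-Free Examples}\label{sec:sharp}

We use two DNFs whose variables are divided into blocks.
\begin{itemize}
\item The \emph{disjoint DNF} has $N$ blocks of $w$ variables and one term for each block. Every sub-DNF with at least two terms has an empty core. So it contains no $(\cD,\delta)$-sunflower if $\cD$ rejects the whole DNF with probability at least $\delta$.
\item The \emph{transversal DNF} has $w$ blocks of $r$ variables, and its $r^w$ terms are the ways to pick one variable from each block. For every sub-DNF with at least two terms, some block is disjoint from the core. So it contains no $(\cD,\delta)$-sunflower if each block is all-zero with probability at least $\delta$.
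\end{itemize}
With $\cD=\mu_q$ and $q\le1/2$, the transversal DNF shows that the base in Theorem~\ref{thm:sunflower} must be $\Omega(q^{-1}\log(1/\delta))$. For $\delta\le1/w$ this matches the upper bound.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
For item 1, take the disjoint DNF. Sample the blocks independently, each uniformly among the strings whose parity differs from that of the all-ones string. This distribution is $(w-1)$-wise independent and never satisfies a term.

For item 2, let $m$ be least such that $2^m>\binom r{\le t}$. Then $2^m\le1/\delta$. Greedily choose $v_1,\dots,v_r\in\mathbb F_2^m$ so that any at most $t$ of them are linearly independent. For uniform $u\in\mathbb F_2^m$, the bits $\langle u,v_i\rangle$ are $t$-wise independent, and they all vanish with probability at least $2^{-m}\ge\delta$. Use an independent copy of these bits on each block of the transversal DNF.

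For item 3, take the disjoint DNF and put $\theta=1/((1+\eps)^w-1)$. On a single block define
\[
\pi_\lambda=(1-\lambda)\,\mu_{1/2}+\lambda\,\mu_{(1+\eps)/2}.
\]
For $\lambda\in[0,1]$ this is a mixture of product distributions with admissible biases. The density of $\mu_{(1+\eps)/2}$ with respect to $\mu_{1/2}$ is largest at the all-ones string, where it equals $1+1/\theta$. So $\pi_{-\theta}$ is also a probability distribution, and it gives the all-ones string probability zero.

We hide the value $-\theta$ by matching moments, a standard use of the Chebyshev polynomial $T_t$ (compare~\cite{LN90}). Let $\lambda_j=(1-\cos(j\pi/t))/2$ for $0\le j\le t$. Lagrange interpolation gives numbers $c_j$ of sign $(-1)^j$ such that $f(-\theta)=\sum_jc_jf(\lambda_j)$ for all polynomials $f$ of degree at most $t$. Taking $f(\lambda)=T_t(1-2\lambda)$, for which $f(\lambda_j)=(-1)^j$, shows that
\[
\sum_j|c_j|=T_t(1+2\theta)\le e^{2t\sqrt\theta}\le1/\delta .
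\]
Let $\alpha$ give mass $1$ to $-\theta$ and mass $|c_j|$ to $\lambda_j$ for odd $j$. Let $\beta$ give mass $c_j$ to $\lambda_j$ for even $j$. These measures have the same moments of orders $0,\dots,t$, and their common total mass is at most $1/\delta$. Normalize them to probability measures, so that $\alpha(\{-\theta\})\ge\delta$.

Let $\cD=\int\pi_\lambda^{\otimes N}\,d\alpha(\lambda)$. With probability at least $\delta$ it satisfies no term. Any $t$ coordinates meet at most $t$ blocks, so the marginal of $\pi_\lambda^{\otimes N}$ on them is a polynomial in $\lambda$ of degree at most $t$. The marginal of $\cD$ is therefore unchanged when $\alpha$ is replaced by $\beta$. Since $\beta$ is supported on $[0,1]$, the distribution $\cD$ is $(t,\eps)$-pseudo-independent.
\end{proof}

\begin{thebibliography}{CFMSY26}\small

\bibitem[Alo21]{Alo21} N.~Alon. Explicit expanders of every degree and size. \emph{Combinatorica} 41, 2021.

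\bibitem[ALWZ21]{ALWZ21} R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang. Improved bounds for the sunflower lemma. \emph{Annals of Mathematics} 194, 2021.

\bibitem[Baz09]{Baz09} L.~Bazzi. Polylogarithmic independence can fool DNF formulas. \emph{SIAM Journal on Computing} 38, 2009.

\bibitem[BCW21]{BCW21} T.~Bell, S.~Chueluecha and L.~Warnke. Note on sunflowers. \emph{Discrete Mathematics} 344, 2021. arXiv:2009.09327.

\bibitem[CFMSY25]{CFMSY25} B.~Cavalar, T.~B.~Fabris, P.~Mukhopadhyay, S.~Srinivasan and A.~Yehudayoff. Negations are powerful even in small depth. STOC 2026. arXiv:2512.19515.

\bibitem[CFMSY26]{CFMSY26} B.~Cavalar, T.~B.~Fabris, P.~Mukhopadhyay, S.~Srinivasan and A.~Yehudayoff. Derandomized sunflowers and radical lower bounds. arXiv:2611.23109, 2026.

\bibitem[CGRSS25]{CGRSS25} B.~Cavalar, M.~G\"o\"os, A.~Riazanov, A.~Sofronova and D.~Sokolov. Monotone circuit complexity of matching. Preprint, 2025.

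\bibitem[ER60]{ER60} P.~Erd\H{o}s and R.~Rado. Intersection theorems for systems of sets. \emph{Journal of the London Mathematical Society} 35, 1960.

\bibitem[HLV18]{HLV18} E.~Haramaty, C.~H.~Lee and E.~Viola. Bounded independence plus noise fools products. \emph{SIAM Journal on Computing} 47, 2018.

\bibitem[HS26]{HS26} C.~Hertrich and M.~Stargalla. Tropical circuits with scalar multiplication gates. arXiv:2607.11540, 2026.

\bibitem[HY21]{HY21} P.~Hrube\v{s} and A.~Yehudayoff. Shadows of Newton polytopes. CCC 2021.

\bibitem[KW15]{KW15} V.~Kaibel and S.~Weltge. A short proof that the extension complexity of the correlation polytope grows exponentially. \emph{Discrete \& Computational Geometry} 53, 2015.

\bibitem[LN90]{LN90} N.~Linial and N.~Nisan. Approximate inclusion-exclusion. \emph{Combinatorica} 10, 1990.

\bibitem[LWZ20]{LWZ20} S.~Lovett, K.~Wu and J.~Zhang. Decision list compression by mild random restrictions. STOC 2020.

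\bibitem[Man95]{Man95} Y.~Mansour. An $O(n^{\log\log n})$ learning algorithm for DNF under the uniform distribution. \emph{Journal of Computer and System Sciences} 50, 1995.

\bibitem[Rao20]{Rao20} A.~Rao. Coding for sunflowers. \emph{Discrete Analysis}, 2020.

\bibitem[Raz09]{Raz09} A.~Razborov. A simple proof of Bazzi's theorem. \emph{ACM Transactions on Computation Theory} 1, 2009.

\bibitem[Ros14]{Ros14} B.~Rossman. The monotone complexity of $k$-clique on random graphs. \emph{SIAM Journal on Computing} 43, 2014.

\bibitem[She26]{She26} K.~Sheshadri. Derandomized sunflowers with sharp independence and a square-root exponent for monotone circuits. Preprint, 2026. Indexed as arXiv:2608.07611, an identifier under which a different manuscript by this author also appears.

\bibitem[Tal17]{Tal17} A.~Tal. Tight bounds on the Fourier spectrum of $\mathsf{AC}^0$. CCC 2017.

\bibitem[Val80]{Val80} L.~Valiant. Negation can be exponentially powerful. \emph{Theoretical Computer Science} 12, 1980.

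\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:kw}}\label{app:kw}

We use induction on $|J|$. The case $J=\emptyset$ is trivial. Fix $j\in J$. Let $\cR_1$ be obtained by deleting $j$ from the pairs of $\cR$ with $j\notin B$, and $\cR_2$ by deleting $j$ from the pairs with $j\notin A$. Within either group, the deletion changes no intersection $A'\cap B$. So both families satisfy the hypothesis over $J\setminus\{j\}$.

A disjoint pair $(A_0,B_0)$ over $J\setminus\{j\}$ has three extensions: itself, $(A_0\cup\{j\},B_0)$ and $(A_0,B_0\cup\{j\})$. The last two cannot both lie in $\cR$, since $A_0\cup\{j\}$ and $B_0\cup\{j\}$ share exactly one element. If one extension lies in $\cR$, then $(A_0,B_0)$ lies in $\cR_1$ or $\cR_2$. If two do, then one of them is $(A_0,B_0)$ itself, which then lies in both. Hence $|\cR|\le|\cR_1|+|\cR_2|\le2^{|J|}$. \qed

\end{document}
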